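# Heat traces of edge Laplacians with variable self-adjoint boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Laplace-type operators on a compact space with an edge, under local boundary conditions that vary along the edge. We prove self-adjointness and compute the leading heat trace asymptotics. The edge is an arbitrary closed manifold, and the indicial roots may vary and cross. Under two constancy hypotheses, neither of which can be dropped, we obtain a complete expansion with power remainders, in which all inverse powers of log t are summed. As a consequence, the spectrum determines the distribution of the logarithmic coupling along the edge.

## 1. Introduction

### 1.1. Previous results

The Hodge Laplacian on a compact space with an edge B of dimension b generally has many self-adjoint extensions. Complete trace expansions are known for the Friedrichs extension [BS, MV], for the minimal extension [GKM2], and in essentially self-adjoint cases [HLV]. For b = 0 the other extensions are also understood, through [Mo, FMPS, KLP] and in general [GKM1]. For b > 0, boundary value theories without trace asymptotics are developed in [MV2, KM2], and [KM3] describes the Friedrichs domain for variable indicial roots.

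Apart from classical boundary problems, the best result known to me on non-Friedrichs heat traces for b > 0 is Vertman's [V]. It assumes that:

1. the fibres are isometric and the metric is an O(x²) perturbation of a model metric;
2. the boundary condition has constant coefficients;
3. either B is Euclidean, or the extension is the square of a self-adjoint Gauss–Bonnet operator, which excludes logarithmic boundary conditions.

That paper derives an expansion in powers of t and 1/log t with unspecified coefficients. Its main theorem, at the end of §8, bounds the blocks of the difference from the Friedrichs heat trace.

We remove all three assumptions and replace the bounds by exact asymptotics. We also correct them: as printed they make the difference O(1), and a factor $t^{-b/2}$ is missing.

### 1.2. Setting

Let M be the interior of a compact manifold whose boundary Y fibres over a closed connected Riemannian manifold B, with closed fibre F. We use variables x in a collar, y on B and z on F, and put $\vartheta=x\partial_x$. Operators act on sections of a Hermitian bundle. The measure on the collar is $x\,dx\,dy\,dz$, where dy is the volume of B.

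Let P be a second order differential operator, symmetric and bounded below on $C_c^\infty(M)$. Assume that over each chart of B
$$x^2P=L-x^2g^{ij}(y)\partial_{y_i}\partial_{y_j}+xP_1,\qquad L=-\vartheta^2+A_y. \tag{1}$$
Here $P_1$ is a polynomial of degree at most 2 in $\vartheta,x\partial_y,\partial_z$, with coefficients smooth up to x = 0. The $A_y\ge0$ are a smooth family of self-adjoint second order elliptic operators on the fibres. We assume that $\dim\ker A_y$ is constant, and write $P_{\rm Fr}$ for the Friedrichs extension.

The Hodge Laplacian has the form (1) for every metric that is smooth in the coframe $dx,dy,x\,dz$ and equals $dx^2+g^B+x^2g^F_y$ at x = 0. Indeed, $x^2\Delta$ is then a polynomial in $\vartheta,x\partial_y,\partial_z$ whose coefficients at x = 0 are those of the model $C(F_y)\times T_yB$. One applies the unitary rescaling of [MV, §2.3] and divides sections by $x^{1/2}$.

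Let $\mathcal H\to B$ be any smooth finite-rank bundle of $A_y$-invariant subspaces on which $A_y<1$. Let Π be the projection onto it, and put $N=A^{1/2}|_{\mathcal H}$. The nonzero eigenvalues of $A_y$ stay away from 0, so N is smooth and $\mathcal H_0=\ker N$ is a subbundle. Let $\nu_{\min},\nu_{\max}$ be the extreme eigenvalues of N over B, and fix
$$\bar\nu\in(\nu_{\max},1),\qquad \delta=\bar\nu-\nu_{\min}\in(0,1).$$

Put $\psi=-\log x$ on $\mathcal H_0$ and $\psi=x^{-N}/(2N)$ on its orthogonal complement in $\mathcal H$. In §2 we construct a *singular lift* $S=\psi+O(x^{1-\bar\nu})$ and the space
$$\mathcal D=\operatorname{Dom}P_{\rm Fr}\oplus S\,C^\infty(B;\mathcal H).$$
An element $u=v+Sa$ has two boundary values: $a(u)=a$, and the coefficient c(u) of $x^N$ in Πv.

Given a smooth subbundle $W\subset\mathcal H$ and a smooth Hermitian endomorphism Θ of W, we impose
$$a(u)\in C^\infty(B;W),\qquad \Pi_Wc(u)=\Theta\,a(u). \tag{2}$$
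These are exactly the smooth fields of Lagrangian subspaces that meet {a = 0} in constant dimension. Without that constancy, self-adjointness can fail even for Robin conditions [NP].

### 1.3. Results

Let $\gamma_E$ be Euler's constant, and define
$$m_\nu(\zeta)=\frac{\Gamma(1-\nu)}{2\nu\,\Gamma(1+\nu)}\Big(\frac\zeta4\Big)^{\nu}\quad(0<\nu<1),\qquad m_0(\zeta)=\tfrac12\log\frac\zeta4+\gamma_E,$$
$$p_0(y,\zeta)=\Pi_W\,m_{N_y}(\zeta)|_{W_y}+\Theta_y .$$
For small t put $\mathcal L^{-1}f(t)=\frac1{2\pi i}\int_{\Gamma_t}e^{t\zeta}f(\zeta)\,d\zeta$, where $\Gamma_t$ is the upward oriented boundary of $\{|\arg\zeta|\le3\pi/4,\ |\zeta|\ge1/t\}$.

Let $W_{y,\le\nu}$ and $W_{y,<\nu}$ be the intersections of $W_y$ with the indicated spectral subspaces of $N_y$. Put
$$\kappa(y)=\sum_\nu\nu\,\big(\dim W_{y,\le\nu}-\dim W_{y,<\nu}\big).$$
Finally, let $\Theta_0$ be the compression of Θ to $W_0=W\cap\mathcal H_0$, and put $\Xi=\log4-2\gamma_E-2\Theta_0$.

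**Theorem A.** *For every W and Θ the following hold.*

*(i) P is essentially self-adjoint on the set of $u\in\mathcal D$ satisfying (2). Its closure $P_{W,\Theta}$ is bounded below, and $e^{-tP_{W,\Theta}}-e^{-tP_{\rm Fr}}$ is trace class.*

*(ii) As t → 0, the trace $\mathcal T(t)$ of this difference satisfies*
$$(4\pi t)^{b/2}\,\mathcal T(t)=\int_B\mathcal L^{-1}\big[\partial_\zeta\log\det p_0(y,\cdot)\big](t)\,dy+O\big(t^{(1-\delta)/2}\big). \tag{3}$$
*Formula (14) below computes $\mathcal T(t)$ modulo any power of t.*

*(iii) $(4\pi t)^{b/2}\,\mathcal T(t)\to\int_B\kappa(y)\,dy$ as t → 0.*

**Theorem B.** *Assume in addition:*

- *(H1) the eigenvalues of $A_y$ in [0,1], with multiplicities, do not depend on y;*
- *(H2) the numbers $\dim W_{y,\le\nu}$ do not depend on y.*

*Let $\mathcal E\ni0$ be the additive semigroup generated by 1/2, ν/2 and |ν−ν′|/2, for $\nu,\nu'\in\operatorname{spec}N$. There are unique polynomials $Q_\tau$ and entire functions $E_\tau$, bounded on [0,∞), such that for every n*
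$$t^{b/2}\,\mathcal T(t)=\sum_{\tau\in\mathcal E,\ \tau\le n}t^{\tau}\Big(Q_\tau(\log t)+\int_0^\infty t^sE_\tau(s)\,ds\Big)+O(t^n). \tag{4}$$
*The leading pair is*
$$Q_0=\frac{\kappa\operatorname{vol}B}{(4\pi)^{b/2}},\qquad E_0(s)=\frac{(4\pi)^{-b/2}}{\Gamma(1+s)}\int_B\operatorname{tr}e^{s\,\Xi(y)}\,dy. \tag{5}$$
*If $W_0=0$, all the $E_\tau$ vanish.*

Both theorems cover all the self-adjoint extensions of [V]; see the end of §2. In particular, under (H1) and (H2), and for W ≠ 0,
$$\mathcal T(t)\sim\frac{\operatorname{vol}B}{(4\pi t)^{b/2}}\cdot\begin{cases}\kappa,&\kappa>0,\\ \operatorname{rank}W/\log(1/t),&\kappa=0.\end{cases}$$
As a check, F = point and A = 1/4 give κ = 1/2, the classical difference between the Neumann and Dirichlet heat traces.

Expanding the integrals in (4) by Watson's lemma gives series in 1/log t. Formula (4) is stronger than those series, because truncating the first of them would hide every later power of t.

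**Corollary C.** *Let P be the Hodge Laplacian of a metric as in [V], and assume (H2). Then the spectrum of $P_{W,\Theta}$ determines $\int_B\operatorname{tr}f(\Theta_0(y))\,dy$ for every continuous f.*

Section 7 shows that neither (H1) nor (H2) can be dropped.

The proof reduces the problem to B by Kreĭn's formula, in the manner of [BLL], using potential symbols in the style of Boutet de Monvel and Schulze. The operator obtained on B need not be elliptic. However, the spectrum of N has width less than 1, and this makes it hypoelliptic in Hörmander's calculus of type (1,δ). That calculus was used for variable indicial roots in [KM1]. The integrals in (4) generalize the Volterra function familiar from planar point interactions [ABD].

## 2. Boundary values

Let $\mathcal A^\gamma$ be the space of smooth sections on M all of whose $\vartheta,\partial_y,\partial_z$ derivatives are $O(x^\gamma)$. It lies in L² if γ > −1. Let χ(x) be a cutoff in the collar, equal to 1 near x = 0.

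By (1),
$$x^2P=L+xV+x^2P_2 .$$
Here V involves only ϑ and $\partial_z$ and has coefficients independent of x, while $P_2$ is a polynomial in $\vartheta,\partial_y,\partial_z$ with smooth coefficients. Each of the three terms is formally symmetric for $x^{-1}dx\,dy\,dz$, because adjoints preserve homogeneity in x.

Suppose γ > 0 and $\gamma^2\notin\operatorname{spec}A_y$. The Fourier transform in log x then inverts L on $x^\gamma H^\infty(\mathbb R_{\log x}\times F)$. The inverse $L^{-1}_{(\gamma)}$ is smooth in y and commutes with dilations. Choosing weights locally and using a partition of unity on B, we obtain:

(∗) If $f\in\mathcal A^{\gamma'}$ and 0 < γ < γ′, then Lw = f near x = 0 for some $w\in\mathcal A^\gamma$.

Put $\Omega(u,v)=\langle Pu,v\rangle-\langle u,Pv\rangle$. Suppose $u,v\in\mathcal A^{-\bar\nu}$ and $Pu,Pv\in\mathcal A^{-1+\epsilon}$. Integration by parts gives $\Omega(u,v)=\int_B\Omega_y(u,v)\,dy$, where
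$$\Omega_y(u,v)=\lim_{x\to0}\big[\langle\vartheta u,v\rangle_F-\langle u,\vartheta v\rangle_F+x\,\mathcal V_y(u,v)\big]. \tag{6}$$
The sesquilinear form $\mathcal V_y$ comes from V and involves only first derivatives in ϑ and z. The term $x^2P_2$ contributes nothing, since $2-2\bar\nu>0$. The ϑ-derivative of the bracket is $O(x^{1-\bar\nu})$ with all its y-derivatives, so the limit exists and is smooth in y.

Let $\mathcal C$ be the space of $v\in\mathcal A^0$ with $Pv\in\mathcal A^{-1+\epsilon}$ for some ε > 0.

**Lemma 1.** *We have $\mathcal C\subset\operatorname{Dom}P_{\rm Fr}$. The formula*
$$c(v)=\lim_{x\to0}\big(\psi\,\vartheta\Pi v-(\vartheta\psi)\Pi v\big) \tag{7}$$
*defines a surjection $c:\mathcal C\to C^\infty(B;\mathcal H)$.*

*Proof.* Put $\chi_n=1-\chi(x^{1/n})$ and $\phi=\chi_n-\chi_l$. Then
$$\langle P\phi v,\phi v\rangle=\operatorname{Re}\langle Pv,\phi^2v\rangle-\tfrac12\langle[[P,\phi],\phi]v,v\rangle .$$
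The last term is $O(\int|\vartheta\phi|^2dx/x)=O(1/n+1/l)$. So $\chi_nv$ is Cauchy in the form norm. Since Pv ∈ L², it follows that $v\in\operatorname{Dom}P_{\rm Fr}$.

We have $Lv\in\mathcal A^1$. The ϑ-derivative of the expression in (7) is $-\psi\Pi Lv\in\mathcal A^{1-\bar\nu}$, so the limit exists in $C^\infty$.

Given $c_0\in C^\infty(B;\mathcal H)$, use (∗) to solve $Lw=-xVx^Nc_0$ with $w\in\mathcal A^\gamma$ and $\bar\nu<\gamma<1$. Then $v=\chi(x^Nc_0+w)$ lies in $\mathcal C$, and $c(v)=c_0$. ∎

A *singular lift* is a family of linear maps $S(x,y):\mathcal H_y\to C^\infty(F_y)$, supported in the collar, such that $S=\chi\psi+S_1$ and
$$S_1\in\mathcal A^{1-\bar\nu},\qquad LS_1+xV\psi=0\ \text{ near }x=0,\qquad \Omega(Sa,Sa')=0$$
for all smooth a, a′. The first two conditions give $PSa\in\mathcal A^{-\bar\nu}\subset L^2$. By (6), they also give
$$\Omega(v,Sa)=\langle c(v),a\rangle\qquad(v\in\mathcal C). \tag{8}$$

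**Lemma 2.** *Singular lifts exist. Under (H1) one can arrange that, on each eigenbundle $\mathcal H_\nu$ of N and near x = 0, $S_1$ is $x^{1-\nu}$ times a polynomial in log x.*

*Proof.* Choose $\hat\nu\in(\nu_{\max},\bar\nu)$. By (∗) there is $S_1\in\mathcal A^{1-\hat\nu}$ satisfying the second condition. Then $\Omega_y(Sa,Sa')=\langle J_ya,a'\rangle$ for a smooth skew-Hermitian J.

Suppose a(y) and a′(y) lie in the spectral subspace $\{N_y<1-\hat\nu\}$. At y, both Sa and Sa′ are then $O(x^{-\mu})$ for some $\mu<\min(\hat\nu,1-\hat\nu)\le1/2$. In (6), the Wronskian of ψa and ψa′ vanishes and all other terms tend to 0. Hence $\langle J_ya,a'\rangle=0$.

Take a smooth real function f equal to 1 on $[1-\hat\nu,\infty)$ and to 0 near $(-\infty,1-\bar\nu]$, and put Φ = f(N). We have shown that (1−Φ)J(1−Φ) = 0. Therefore $U=\Phi J-\frac12\Phi J\Phi$ satisfies $U-U^*=J$. Moreover $x^NU\in\mathcal A^{1-\bar\nu}$ and $Lx^NU=0$. By (8), $S-\chi x^NU$ satisfies all three conditions.

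Now assume (H1). On $\mathcal H_\nu$, the term xVψ is $x^{1-\nu}$ times a polynomial in log x. We solve for $S_1$ in the same form, integrating polynomials on $\ker(A-(1-\nu)^2)$ and inverting $A-(1-\nu)^2$ on the complement. By (H1) this is smooth in y.

For $a\in\mathcal H_\nu$ and $a'\in\mathcal H_{\nu'}$, the bracket in (6) is $x^{1-\nu-\nu'}$ times a polynomial in log x, plus o(1). Its limit exists, so the limit is zero unless ν + ν′ = 1. The correction with U = J/2 therefore preserves the required form. ∎

For general $v\in\operatorname{Dom}P_{\rm Fr}$, we define the distribution c(v) by (8). The sum defining $\mathcal D$ is direct, by (8) and the surjectivity in Lemma 1. Setting c(v+Sa) = c(v), we obtain Green's formula
$$\Omega(u,u')=\langle c(u),a(u')\rangle-\langle a(u),c(u')\rangle\qquad(u,u'\in\mathcal D). \tag{9}$$
In particular, (2) is a symmetric boundary condition.

Two lifts differ by a pointwise map into $\mathcal C\cap\mathcal A^{1-\bar\nu}$. Changing the lift therefore replaces c by c + Ua, where U is smooth and Hermitian by (9), and has zero $\mathcal H_0$-component by (7). This merely shifts Θ, leaving W and $\Theta_0$ unchanged. So we may prove Theorem B using the special lift of Lemma 2.

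**Relation to [V].** In that setting (H1) holds. Take for $\mathcal H$ the whole spectral bundle of [0,1), and use the special lift. Elements of $\operatorname{Dom}P_{\rm Fr}$ have weak expansions with $c^-=0$ [MV, Prop. 2.5]. The computation (8) applies to these expansions, because Sa is smooth in y. Thus a and c are the coefficients $c^-$ and $c^+$ of [V], up to normalization and a pointwise linear shift of c by a.

Every self-adjoint algebraic domain of [V] therefore contains a domain (2), and (H2) holds because the coefficients are constant. By Theorem A(i), the two self-adjoint operators coincide.

## 3. The Poisson symbol

We work over a small chart of B. Let ζ range over $|\arg\zeta|<7\pi/8$, $|\zeta|>R_0$, with $R_0$ large. Put $\rho=\sqrt\zeta$ and r = |ρ|. Estimates are locally uniform in y, and uniform on every such region with smaller angle and larger radius.

A *symbol of order μ* is a finite sum $\sum\eta^\alpha\sigma_\alpha(y,\zeta)$, holomorphic in ζ, with $|\partial_y^\beta\sigma_\alpha|\le Cr^{\mu-|\alpha|}$. The class $\mathcal K^\mu_\gamma$ consists of finite sums $\sum\eta^\alpha k_\alpha(x,y,z,\zeta)$ on 0 < x < ∞, holomorphic in ζ, with
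$$|\vartheta^j\partial_{y,z}^\beta k_\alpha|\le C\,r^{\mu-|\alpha|}(rx)^\gamma(1+rx)^{-n}\quad\text{for all }j,\beta,n.$$
Multiplication by x maps $\mathcal K^\mu_\gamma$ to $\mathcal K^{\mu-1}_{\gamma+1}$. By Cauchy's estimates, $\partial_\zeta$ lowers the order by 2.

To define Op(σ), substitute $\zeta=|\eta|_y^2+\lambda$ and use left quantization. Here λ lies in
$$\Sigma=\{|\arg\lambda|<5\pi/6,\ |\lambda|>\lambda_0\},$$
so that $r^2\asymp|\eta|^2+|\lambda|$. After this substitution, $\partial_y$ preserves the order and $\partial_\eta$ lowers it by 1.

Put $L_\zeta=L+\zeta x^2$ and
$$k_0=\Gamma(1+N)^{-1}(\rho/2)^NK_N(\rho x),$$
where K is the modified Bessel function. Then $L_\zeta k_0=0$. The power series and the exponential decay of K give
$$k_0,\ e^{-\rho x}\psi\in\mathcal K^{\bar\nu}_{-\bar\nu},\qquad k_0-e^{-\rho x}\psi\in\mathcal K_0^{\bar\nu},\qquad k_0=\psi-x^Nm_N(\zeta)+O(x^{2-\bar\nu}), \tag{10}$$
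the last for fixed ζ. Derivatives in y produce only logarithmic factors, which are absorbed because $\bar\nu>\nu_{\max}$.

**Lemma 3.** *For $f\in\mathcal K^\mu_1$ there is a unique $w\in\mathcal K^\mu_0$ with $L_\zeta w=f$. The limit (7) equals*
$$c(w)=\int_0^\infty k_0\,\Pi f\,\frac{dx}x,$$
*which is $\rho^N$ times a symbol of order μ.*

*Proof.* The modified Bessel equation has no nonzero solution bounded on (0,∞). Expanding in eigenfunctions of $A_y$ therefore gives uniqueness.

For existence, treat each coefficient of $\eta^\alpha$ separately. Rescaling x reduces the estimates to μ = 0 and ζ in a compact subset of $\mathbb C\setminus(-\infty,0]$. On $\ker A_y$, integrate f against the Green kernel $I_0(\rho\min(x,x'))K_0(\rho\max(x,x'))\,dx'/x'$. The result is bounded and rapidly decreasing, with all its derivatives.

On the complement of the kernel, we may add the kernel projection to $A_y$ and so assume $A_y\ge\epsilon>0$. After multiplication by $e^{-i\arg\zeta/2}$, the form of $L_\zeta$ is coercive on
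$$\{w\in H^1(\mathbb R_{\log x}\times F):xw\in L^2\}.$$
For each n it remains coercive after conjugation by $(1+\varepsilon^2x^2)^n$ with ε small, because ϑ applied to the logarithm of this weight is at most nεx.

The Lax–Milgram lemma gives a solution in all these weighted spaces, smooth in y and holomorphic in ζ. Elliptic estimates on unit pieces of the cylinder, applied to $Lw=f-\zeta x^2w$ and its y-derivatives, give the pointwise bounds.

Finally, integrate $k_0\Pi L_\zeta w$ by parts and use (10). This gives the formula for c(w). The integral converges because $\bar\nu<1$. ∎

Cut off the coefficients of $P_1$ for large x, away from supp χ. Define $\mathcal P$ by $x^2(P+\lambda)\operatorname{Op}(k)=\operatorname{Op}(\mathcal Pk)$. Replacing $\partial_y$ by $i\eta+\partial_y$ in (1) shows that
$$\mathcal P=L_\zeta+xV+\mathcal R,\qquad xV:\mathcal K^\mu_\gamma\to\mathcal K^{\mu-1}_{\gamma+1},\qquad \mathcal R:\mathcal K^\mu_\gamma\to\mathcal K^{\mu-1}_{\gamma+2}.$$
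Shrink the chart so that some $\gamma\in(\bar\nu,1)$ has $\gamma^2\notin\operatorname{spec}A_y$ throughout it. Choose an orthonormal frame $\mathbf e(y):\mathbb C^d\to W_y$.

**Lemma 4.** *For every n there is $k\in\mathcal K^{\bar\nu}_{-\bar\nu}$ with the following properties:*

- *$\mathcal Pk\in\mathcal K^{\bar\nu-n}_{1+\gamma}$;*
- *$k-S\mathbf e$ lies in $\mathcal A^0$ near x = 0, with bounds polynomial in |η| and r;*
- *$c(k-S\mathbf e)=-m_N\mathbf e-\rho^N\mathsf s$, where $\mathsf s$ is a symbol of order $\bar\nu-1$.*

*Proof.* Put $k^{(0)}=(k_0+e^{-\rho x}S_1)\mathbf e$, and note that $e^{-\rho x}S_1\in\mathcal K^{\bar\nu-1}_{1-\bar\nu}$.

We compute $\mathcal Pk^{(0)}$ modulo $\mathcal K_1^{\bar\nu-1}$. The terms $\mathcal Rk^{(0)}$ and $xV(e^{-\rho x}S_1)\mathbf e$ drop out. By (10) and the identity $[\vartheta,e^{-\rho x}]=-\rho xe^{-\rho x}$, we may replace $xVk_0$ by $e^{-\rho x}xV\psi$, and $L_\zeta(e^{-\rho x}S_1)$ by $e^{-\rho x}LS_1$. What remains is $e^{-\rho x}(LS_1+xV\psi)\mathbf e$. This vanishes near x = 0 and so has order −∞. Thus $f_1:=\mathcal Pk^{(0)}\in\mathcal K_1^{\bar\nu-1}$.

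Using Lemma 3, define recursively
$$w_j=-L_\zeta^{-1}f_j\in\mathcal K_0^{\bar\nu-j},\qquad f_{j+1}=(xV+\mathcal R)w_j\in\mathcal K_1^{\bar\nu-j-1}.$$
At the last step put instead $w'=-e^{-\rho x}L_{(\gamma)}^{-1}f_n\in\mathcal K_\gamma^{\bar\nu-n}$. Then $\mathcal Pw'+f_n\in\mathcal K_{1+\gamma}^{\bar\nu-n}$.

Take $k=k^{(0)}+\sum_{j<n}w_j+w'$. Neither w′ nor $(e^{-\rho x}-1)S_1$ contributes to (7). The formula for c now follows from (10) and Lemma 3. ∎

## 4. The operator on the edge

Write $X^\dagger(\lambda)=X(\bar\lambda)^*$. For holomorphic families on B, write X ≡ X′ if
$$\|X-X'\|_{H^{-n}\to H^n}=O(|\lambda|^{-n}),$$
where n can be made arbitrarily large by taking enough terms in our finite recursions. By Cauchy's estimates, such relations may be differentiated in λ on smaller sectors.

We use the standard calculus with parameter [Sh, §9], for symbols satisfying
$$|\partial_y^\beta\partial_\eta^\alpha\sigma|\le C(|\eta|+|\lambda|^{1/2})^{\mu-|\alpha|+\delta|\beta|},\qquad \delta<1.$$
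Such operators map $H^s\to H^{s-\mu}$ with polynomially bounded norm, and with bounded norm if μ ≤ 0. They are ≡ 0 between cutoffs with disjoint supports. They compose according to
$$\sigma\#\sigma'\sim\sum_\alpha\frac{(-i)^{|\alpha|}}{\alpha!}\,\partial_\eta^\alpha\sigma\,\partial_y^\alpha\sigma',$$
where each step lowers the order by 1 − δ. We always truncate this sum at a sufficiently high order. The same facts hold for Hilbert space valued symbols.

Let $R=(P_{\rm Fr}+\lambda)^{-1}$. For $a\in C^\infty(B;W)$ define
$$Ga=Sa-R(P+\lambda)Sa,\qquad \Lambda a=\Theta a-\Pi_Wc(Ga).$$
Thus Ga is the unique $u\in\mathcal D$ with (P+λ)u = 0 and a(u) = a. Uniqueness gives $G(\lambda)-G(\lambda')=-(\lambda-\lambda')R(\lambda)G(\lambda')$. Together with (9), this yields
$$\Pi_Wc(Rf)=G^\dagger f,\qquad\Lambda^\dagger=\Lambda,\qquad\partial_\lambda G=-RG,\qquad\partial_\lambda\Lambda=G^\dagger G. \tag{11}$$

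Below, φ and $\varphi_1$ are cutoffs in a chart, with $\varphi_1=1$ near supp φ.

**Lemma 5.** *The maps $\partial_\lambda^jG^\dagger:L^2(M)\to H^{2j}(B)$ are bounded uniformly in λ, and $G^\dagger$ maps $C_c^\infty(M)$ into $C^\infty(B;W)$. Moreover,*
$$\Lambda\varphi\equiv\varphi_1\operatorname{Op}(p)\varphi,\qquad p=p_0+p_1,\qquad p_1=\mathbf e^*\rho^N\mathsf s .$$

*Proof.* Put $G_\varphi=\chi\varphi_1\operatorname{Op}(k)\varphi$ and $Z_\varphi=(P+\lambda)G_\varphi$. Let $\mathcal X^s=L^2(x\,dx;H^s(Y))$ on the collar.

For γ′ > −1, an element of $\mathcal K^\mu_{\gamma'}$ is a symbol of order μ − 1 with values in $L^2(x\,dx\,dz)$, and so are its z-derivatives. In particular k has negative order in this sense. Hence $\partial^j_\lambda G_\varphi^\dagger:\mathcal X^s\to H^{s+2j}$ is uniformly bounded for s ≥ 0.

Next, $Z_\varphi:H^{-n}\to\mathcal X^n$ has norm $O(|\lambda|^{-n})$, with n as large as we wish. Indeed, it consists of three terms:

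- The term with symbol $x^{-2}\mathcal Pk$ has weight γ − 1 > −1 and arbitrarily negative order.
- The term containing [P,χ] is supported where k decreases rapidly in r.
- The commutator $[P,\varphi_1]$ is a polynomial in $\vartheta,\partial_y,\partial_z$ with smooth coefficients, supported away from supp φ.

By Lemma 4, $G_\varphi a-S\varphi a\in\mathcal C$. Uniqueness therefore gives
$$G\varphi=G_\varphi-RZ_\varphi .$$
Summing over a partition of unity and taking adjoints proves the mapping properties. It also shows that $G^\dagger:\mathcal X^s\to H^s$ is uniformly bounded for every s ≥ 0.

Finally, Lemma 4 and (11) give $\Lambda\varphi=\varphi_1\operatorname{Op}(p)\varphi+G^\dagger Z_\varphi$. The last term is ≡ 0. ∎

The next lemma replaces an ellipticity assumption on the boundary condition. On $\mathbb C^d$ use the norm $|a|_+=|r^N\mathbf ea|$, which depends on (y,r), and its dual norm $|\cdot|_-$. Note that
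$$r^{\nu_{\min}}|a|\le|a|_+\le r|a|.$$
Say that $\sum\eta^\alpha\sigma_\alpha$ has *weighted order μ* between two of these norms if $\|\partial_y^\beta\sigma_\alpha\|\le Cr^{\mu-|\alpha|+\delta|\beta|}$ in the corresponding operator norm. Weighted orders add under products. Such a symbol has ordinary order at most μ + 2 in the calculus of type (1,δ).

**Lemma 6.** *For large $\lambda_0$, Λ is invertible on smooth sections, and $\partial_\lambda^j\Lambda^{-1}:H^s\to H^{s+2j}$ is uniformly bounded for s ≥ 0. Moreover,*
$$\Lambda^{-1}(\partial_\lambda\Lambda)\varphi\equiv\varphi_1\operatorname{Op}(\sigma)\varphi .$$
*From $|\cdot|_+$ to itself, $p_0^{-1}\partial_\zeta p_0$ has weighted order −2, and $\sigma-p_0^{-1}\partial_\zeta p_0$ has weighted order δ − 3.*

*Proof.* For $\nu\in\operatorname{spec}N$, the argument of $m_\nu(\zeta)$ lies between 0 and arg ζ. Also $|m_\nu|\ge Cr^{2\nu}$, and $|m_\nu|\to\infty$ uniformly, so Θ can be absorbed. For large r we get
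$$\operatorname{Re}\big(e^{-i\arg\zeta/2}\langle p_0a,a\rangle\big)\ge C|a|_+^2,\qquad C>0. \tag{12}$$

Put $X=\rho^N\mathbf e$, so that $|Xa|=|a|_+$. For β ≠ 0, Duhamel's formula gives
$$|(\partial_y^\beta X)a|\le C\,r^{\nu_{\max}-\nu_{\min}}(\log r)^{|\beta|}\,|a|_+ .$$
We have $p_0=X^\dagger\tilde mX+\Theta$ and $p_1=X^\dagger\mathsf s$, where $\tilde m=\zeta^{-N}m_N$ and its y-derivatives are O(log r). Likewise $\zeta\partial_\zeta p_0=X^\dagger\hat m(y)X$ for a smooth $\hat m$.

Since $\delta>\nu_{\max}-\nu_{\min}$, we obtain the following weighted orders from $|\cdot|_+$ to $|\cdot|_-$:

| symbol | $\partial_yp_0$ | $\partial_\eta p_0$ | $\partial_\zeta p_0$ | $p_1$ |
|---|---|---|---|---|
| order | δ | −1 | −2 | δ − 1 |

For the last entry we used $r^{\bar\nu-1}|a|\le r^{\delta-1}|a|_+$.

By (12) and the rule for differentiating an inverse, $q_0=p_0^{-1}$ has weighted order 0 from $|\cdot|_-$ to $|\cdot|_+$. Define
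$$q_{j+1}=-q_0\,(p\#q_j-p_0q_j). \tag{13}$$
Each term in the parentheses is either $p_1q_j$ or a multiple of $\partial_\eta^\alpha p\,\partial_y^\alpha q_j$ with α ≠ 0. Hence $q_j$ has weighted order j(δ−1).

Let $q=\sum_{j<n}q_j$. It has ordinary order 0, since $|a|\le|a|_+$. By (13), p#q − 1 telescopes to $p\#q_{n-1}-p_0q_{n-1}$, which has weighted order n(δ−1). As δ < 1, we conclude that $\Lambda\varphi_1\operatorname{Op}(q)\varphi\equiv\varphi$.

A partition of unity now gives $\mathbf Q$ of order 0 with $\Lambda\mathbf Q=1+Z$ and Z ≡ 0. By (11), also $\mathbf Q^\dagger\Lambda=1+Z^\dagger$. Fix one such $\mathbf Q$, and choose $\lambda_0$ so that $\|Z\|_{L^2\to L^2}\le1/2$. Then Λ is injective on L², with inverse $\mathbf Q(1+Z)^{-1}$.

For every more accurate $\mathbf Q$ we have $\Lambda^{-1}=\mathbf Q^\dagger-Z^\dagger\Lambda^{-1}$. So $\Lambda^{-1}$ is uniformly bounded on each $H^s$ with s ≥ 0. Consequently $\Lambda^{-1}\varphi\equiv\varphi_1\operatorname{Op}(q)\varphi$, which gives the derivative bounds. Finally take $\sigma=q\#\partial_\zeta p$, and read off the weighted orders from the table. ∎

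## 5. Proof of Theorem A

**Self-adjointness.** For $f\in C_c^\infty(M)$ and λ ∈ Σ, the section $a=\Lambda^{-1}G^\dagger f$ is smooth. Put u = Rf + Ga. Then (P+λ)u = f and, by (11),
$$\Pi_Wc(u)=G^\dagger f+\Theta a-\Lambda a=\Theta a .$$
So P + λ has dense range on the symmetric domain (2) for every λ ∈ Σ. This proves essential self-adjointness and Kreĭn's formula
$$(P_{W,\Theta}+\lambda)^{-1}-R=G\Lambda^{-1}G^\dagger .$$
Since Σ contains all large real λ, the operator $P_{W,\Theta}$ is bounded below.

**Traces.** Fix l > b/2. Each Leibniz term $\partial^{l_1}G\,\partial^{l_2}\Lambda^{-1}\,\partial^{l_3}G^\dagger$ of the l-th λ-derivative factors through the inclusion $H^{2l_2+2l_3}(B)\subset H^{-2l_1}(B)$. This inclusion is trace class, so the term has bounded trace norm.

By (11), $\partial^{l_3}G^\dagger\,\partial^{l_1}G$ is a constant multiple of $(\partial^{l_1+l_3}G^\dagger)G$. Hence the cyclically permuted term $\partial^{l_2}\Lambda^{-1}\,\partial^{l_3}G^\dagger\,\partial^{l_1}G$ maps $L^2(B)\to H^{2l}(B)$. It too is trace class, and it has the same trace.

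Write the heat operators as contour integrals of the resolvents and integrate by parts l times. This completes (i) and gives, for small t,
$$\mathcal T(t)=\frac{(-t)^{-l}}{2\pi i}\int_{\Gamma_t}e^{t\lambda}\operatorname{Tr}\partial_\lambda^l\big(\Lambda^{-1}\partial_\lambda\Lambda\big)\,d\lambda .$$

Insert a partition of unity and apply Lemma 6. Terms ≡ 0 contribute arbitrarily high powers of t. The remaining traces are absolutely convergent integrals of $(2\pi)^{-b}\varphi\operatorname{tr}\partial_\lambda^l\sigma$ over (y,η).

Exchange the integrals, undo the integrations by parts, and substitute $\zeta=\lambda+|\eta|_y^2$. The η-integrals become Gaussian moments, and we obtain
$$\mathcal T(t)=\sum_{\varphi,\alpha}t^{-(b+|\alpha|)/2}\int_B\varphi(y)\,C_\alpha(y)\,\mathcal L^{-1}[\operatorname{tr}\sigma_\alpha(y,\cdot)](t)\,dy+O(t^n). \tag{14}$$
Here the sum is finite, the $C_\alpha$ are smooth, $C_0=(4\pi)^{-b/2}$, and n is as large as we wish.

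If $f=O(r^\mu)$, then $\mathcal L^{-1}f=O(t^{-1-\mu/2})$. The trace of a d×d matrix is at most d times its operator norm for $|\cdot|_+$. So a term of σ of weighted order μ contributes $O(t^{-(b+\mu+2)/2})$ to (14). Since $\operatorname{tr}(p_0^{-1}\partial_\zeta p_0)=\partial_\zeta\log\det p_0$, Lemma 6 gives (3).

**The limit.** Fix y. Choose an orthonormal basis $\mathbf e_i$ of $W_y$ and weights $\omega_i\in\operatorname{spec}N_y$ such that $\{\mathbf e_i:\omega_i\le\nu\}$ spans $W_{y,\le\nu}$ for each ν. Put $\omega=\operatorname{diag}(\omega_i)$, so that tr ω = κ(y). With $\Pi_\nu$ denoting the eigenprojections of $N_y$,
$$(\rho^{-\omega}p_0\rho^{-\omega})_{ij}=\rho^{-\omega_i-\omega_j}\Big(\Theta_{ij}+\sum_{\nu\le\min(\omega_i,\omega_j)}m_\nu(\zeta)\langle\Pi_\nu\mathbf e_j,\mathbf e_i\rangle\Big). \tag{15}$$

Up to $O(r^{-\epsilon})$, this is a block diagonal matrix D. Its block of weight 0 is $\frac12(\log\zeta-\Xi)$. Its block of weight ν > 0 is $m_\nu(1)$ times the Gram matrix of the vectors $\Pi_\nu\mathbf e_i$ with $\omega_i=\nu$. These vectors are independent, by the choice of basis.

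Taking determinants and using Cauchy's estimates gives
$$\zeta\,\partial_\zeta\log\det p_0=\kappa(y)+\operatorname{tr}(\log\zeta-\Xi)^{-1}+O(r^{-\epsilon}). \tag{16}$$
The error need not be uniform in y. But the left side is uniformly bounded, by Lemma 6. Dominated convergence in (3), after the substitution ζ → ζ/t, proves (iii). ∎

## 6. Proofs of Theorem B and Corollary C

Use the special lift of Lemma 2. By (H2), the bases in (15) can be chosen smoothly in y. The estimate (16) is then uniform.

**Step 1: the expansion of $\mathsf s$.** Regard x, η and ζ as independent variables. Call an expression *log-homogeneous of degree μ* if it is killed by a power of
$$\eta\cdot\partial_\eta+2\zeta\partial_\zeta-\vartheta-\mu .$$
A log-homogeneous symbol is a finite sum of terms $\eta^\alpha\rho^{\mu-|\alpha|}(\log\zeta)^j$ with coefficients smooth in y. The Euler operator above commutes with $L_\zeta$, and hence by uniqueness with $L_\zeta^{-1}$. It also commutes with $f\mapsto\int K_N(\rho x)\Pi f\,dx/x$.

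The construction in Lemma 4 is linear in $\mathbf e$. Apply it to a smooth section of $\mathcal H_\nu$. On that section, $k_0$ and $e^{-\rho x}S_1$ are log-homogeneous of degrees ν and ν − 1, up to an error of order −∞ from the cutoff in $S_1$.

Taylor's formula at x = 0 expands $xV+\mathcal R$ into operators that lower the degree by 1, 2, …. Thus $f_1$ has an asymptotic expansion in log-homogeneous terms of degrees ν − 1, ν − 2, …. The lower terms and the remainders have weight $2-\bar\nu>1$. The top term has weight 1, because $f_1$ does.

Lemma 3 therefore applies term by term. By induction, all the $w_j$, and hence $\mathsf s$, have log-homogeneous expansions with degrees in $\{\nu-1,\nu-2,\dots\}$.

**Step 2: the expansion of tr σ.** Consider the ring generated by the smooth functions of y, a variable u, and $\det(u-\Xi(y))^{-1}$. Call a symbol *classical of order μ* if it has an expansion
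$$\sum_{\tau\in\mathcal E}\sum_\alpha\eta^\alpha\rho^{\mu-|\alpha|-2\tau}f_{\tau\alpha}(y,\log\zeta),$$
with $f_{\tau\alpha}$ in this ring and remainders of arbitrarily negative order. The set $\mathcal E$ is locally finite. Classical symbols are closed under products, and $\partial_y,\partial_\eta,\partial_\zeta$ lower their order by 0, 1, 2 respectively.

By (15), $\rho^{-\omega}p_0\rho^{-\omega}$ is classical of order 0, with τ = 0 term D. The entries of $D^{-1}$ lie in the ring. A Neumann series shows that $\rho^\omega q_0\rho^\omega$ is classical of order 0.

Each $\mathbf e_i$ has components only in the $\mathcal H_\nu$ with $\nu\le\omega_i$. So Step 1 shows that $\rho^{-\omega}p_1\rho^{-\omega}$ is classical of order −1.

Since ω is constant, induction in (13) shows that $\rho^\omega q_j\rho^\omega$ is classical of order −j. Therefore $\operatorname{tr}\sigma=\operatorname{tr}(\rho^\omega\sigma\rho^{-\omega})$ is classical of order −2. It differs from $\partial_\zeta\log\det p_0$ by a classical symbol of order −3.

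**Step 3: Laplace inversion.** Insert this expansion in (14) and integrate over B. Each term has the form
$$t^{-(b+|\alpha|)/2}\,\mathcal L^{-1}\big[\zeta^{-1-\theta}f(\log\zeta)\big],\qquad\theta=\tau+|\alpha|/2,$$
where f is holomorphic for large |u| and has at most a pole at infinity.

Write f as a polynomial plus $\sum_{j\ge1}f_ju^{-j}$, with $|f_j|\le C^j$. For large Re u, the series equals $\int_0^\infty e^{-su}\hat f(s)\,ds$, where
$$\hat f(s)=\sum_{j\ge1}\frac{f_j\,s^{j-1}}{(j-1)!}$$
is entire of exponential type.

Hankel's formula gives $\mathcal L^{-1}[\zeta^{-1-\theta}]=t^\theta/\Gamma(1+\theta)$. Differentiating it in θ shows that the polynomial part of f yields $t^\theta$ times a polynomial in log t. By Fubini's theorem, for small t the series yields
$$t^\theta\int_0^\infty t^s\,\frac{\hat f(s)}{\Gamma(1+\theta+s)}\,ds .$$
This proves (4) to each finite order. If $W_0=0$, every f is a polynomial, so all the $E_\tau$ vanish. Formula (5) follows from (16) and the identity $(\log\zeta-\Xi)^{-1}=\int_0^\infty\zeta^{-s}e^{s\Xi}ds$.

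**Step 4: uniqueness.** Suppose two expansions differ, and let (Q,E) be their difference at the least τ where they do. Then
$$Q(-T)+\int_0^\infty e^{-sT}E(s)\,ds=O(e^{-\epsilon T})\qquad(T\to\infty).$$
The integral tends to 0, so Q = 0. By Watson's lemma, all Taylor coefficients of E at 0 vanish. Hence E = 0, a contradiction. The same argument shows that the finite expansions of Step 3 are consistent. ∎

**Proof of Corollary C.** By [MV, Thm. 1.3], $\operatorname{Tr}e^{-tP_{\rm Fr}}$ has a complete expansion in the functions $t^{j/2}$ and $t^{j/2}\log t$, with j an integer. So the full heat trace of $P_{W,\Theta}$ has an expansion of the type (4), with finitely many additional negative exponents and with the same functions $E_\tau$. By Step 4, the spectrum determines these functions and their exponents.

If they all vanish, then $W_0=0$ by (5). Otherwise the first nonzero one is $E_0$, and its exponent gives b. The Taylor coefficients of $\Gamma(1+s)E_0(s)$ then give all the moments $\int_B\operatorname{tr}\Xi^j\,dy$. The Weierstrass approximation theorem completes the proof. ∎

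## 7. Neither hypothesis of Theorem B can be dropped

**Variable cone angle.** Take the scalar Laplacian of a metric equal to $dx^2+\nu(y)^{-2}x^2dz^2+g^B$ near $Y=B\times S^1$. Suppose that 0 < ν(y) < 1/2, and that ν attains its minimum at a single nondegenerate point. Let $W=\mathcal H=\mathbb Ce^{iz}$, Θ = 1 and $\bar\nu<1/2$.

Then N = ν(y) and $p_0=m_\nu+1$. The integrand in (3) is
$$\nu-\frac{t^{\nu}}{m_\nu(1)\Gamma(\nu)}+O(t^{2\nu}).$$
Since $(1-\delta)/2>\nu_{\min}$, Laplace's method gives
$$(4\pi t)^{b/2}\,\mathcal T(t)-\int_B\nu\,dy\ \sim\ -C\,t^{\nu_{\min}}\,|\log t|^{-b/2},\qquad C>0.$$
For odd b this contains a half-integer power of log t, which no expansion of the form (4) can produce.

**A boundary condition that changes type.** Let b = 1 and $N=\operatorname{diag}(\nu_1,\nu_2)$, with constants $0<\nu_1<\nu_2<1$. Put $h=\nu_2-\nu_1$. Let Θ = 0, and let W be spanned by (1,f(y)), where the real function f has a single zero, of even order j. Then, for a constant C > 0,
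$$\zeta\,\partial_\zeta\log p_0=\nu_2-\frac{h}{1+Cf(y)^2\zeta^{h}} .$$
Rescaling y near the zero shows that the last fraction has integral asymptotic to $C'\zeta^{-h/(2j)}$, uniformly in the sector. For large j, (3) therefore gives
$$(4\pi t)^{1/2}\,\mathcal T(t)-\nu_2\operatorname{vol}B\ \sim\ -C''\,t^{h/(2j)},\qquad C''>0.$$
For large j the exponent h/(2j) is not in $\mathcal E$. Here the heat trace detects the order of vanishing of f.

## References

- [ABD] S. Albeverio, Z. Brzeźniak, L. Dąbrowski, *Fundamental solution of the heat and Schrödinger equations with point interaction*, J. Funct. Anal. 130 (1995).
- [BLL] J. Behrndt, M. Langer, V. Lotoreichik, *Trace formulae and singular values of resolvent power differences of self-adjoint elliptic operators*, J. London Math. Soc. 88 (2013).
- [BS] J. Brüning, R. Seeley, *The expansion of the resolvent near a singular stratum of conical type*, J. Funct. Anal. 95 (1991).
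- [FMPS] H. Falomir, M. A. Muschietti, P. A. G. Pisani, R. Seeley, *Unusual poles of the ζ-functions for some regular singular differential operators*, J. Phys. A 36 (2003).
- [GKM1] J. Gil, T. Krainer, G. Mendoza, *Dynamics on Grassmannians and resolvents of cone operators*, Anal. PDE 4 (2011), 115–148.
- [GKM2] J. Gil, T. Krainer, G. Mendoza, *On the closure of elliptic wedge operators*, arXiv:1007.2397.
- [HLV] L. Hartmann, M. Lesch, B. Vertman, *Resolvent trace asymptotics on stratified spaces*, arXiv:1810.04204.
- [KLP] K. Kirsten, P. Loya, J. Park, *Exotic expansions and pathological properties of ζ-functions on conic manifolds*, J. Geom. Anal. 18 (2008).
- [KM1] T. Krainer, G. Mendoza, *Elliptic systems of variable order*, arXiv:1301.5820.
- [KM2] T. Krainer, G. Mendoza, *Boundary value problems for first order elliptic wedge operators*, arXiv:1307.2398.
- [KM3] T. Krainer, G. Mendoza, *The Friedrichs extension for elliptic wedge operators of second order*, arXiv:1509.01842.
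- [Mo] E. Mooers, *Heat kernel asymptotics on manifolds with conic singularities*, J. Anal. Math. 78 (1999).
- [MV] R. Mazzeo, B. Vertman, *Analytic torsion on manifolds with edges*, Adv. Math. 231 (2012); arXiv:1103.0448.
- [MV2] R. Mazzeo, B. Vertman, *Elliptic theory of differential edge operators, II: Boundary value problems*, arXiv:1307.2266.
- [NP] S. Nazarov, N. Popoff, *Self-adjoint and skew-symmetric extensions of the Laplacian with singular Robin boundary condition*, arXiv:1711.09654.
- [Sh] M. Shubin, *Pseudodifferential Operators and Spectral Theory*, 2nd ed., Springer, 2001.
- [V] B. Vertman, *Heat-trace asymptotics for edge Laplacians with algebraic boundary conditions*, arXiv:1301.7290.
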